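\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eop}{\hfill\qedsymbol}

\title{\bf On Ranking Security Bids: Short Proofs of Sufficiency and Necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AHW} study second price auctions in which risk averse buyers bid with securities. Their main theorem is that one family of securities earns at least as much as another, whenever values depend on signals in the sense of first order stochastic dominance, if and only if it is strongly steeper. They also show that ordinary steepness suffices under monotone likelihood ratios. We give short proofs of these results. Sufficiency follows from the tangent line inequality for a concave function. Necessity follows from an exact formula for the revenue difference along a line segment of densities, and needs no differentiability of the securities. The same construction shows that steepness is necessary under monotone likelihood ratios.
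\end{abstract}

\section{Introduction}

Suppose that a seller auctions a resource and is paid with a security, such as debt or equity, written on what the resource later earns. She must decide which family of securities to accept as bids. \citet{DKS} show that she should prefer a \emph{steeper} family if buyers are risk neutral and their information is affiliated. \citet{AHW}, henceforth AHW, allow risk aversion and two weaker kinds of dependence: the monotone likelihood ratio (MLR) property and first order stochastic dominance (FOSD). Their Proposition~1 says that steepness ranks revenue under MLR. Their Proposition~3 says that \emph{strong steepness} is sufficient for a ranking under FOSD and, for piecewise smooth families, necessary.\footnote{References to AHW are to the version arXiv:1111.1453.}

The purpose of this paper is to prove both propositions more simply, in the same model. We obtain the following:
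\begin{enumerate}[(i)]
\item Each sufficiency statement reduces to one chain of inequalities. Risk aversion contributes a positive nonincreasing weight, marginal utility, which is handled exactly like a likelihood ratio.
\item If strong steepness fails, a direct construction reverses the ranking at almost every realization of the signals. The smoothness hypothesis of AHW is dropped.
\item A special case of the construction shows that steepness is necessary under MLR, where AHW prove only sufficiency.
\end{enumerate}

The larger saving is in (ii). AHW shift mass near one point and compute the derivative of equilibrium revenue in the size of the shift. This takes a Taylor expansion, the implicit function theorem, and differentiation under an expectation. We keep their idea of perturbing linearly a density that prices two securities equally, and their choice of the investment. However, we shift mass between two separated locations and compare the families at the runner-up's actual bids. The difference in payments is then an explicit product, and no derivative is needed. In (i), the tangent line inequality replaces their variant of the lemma of \citet{Ohlin}, which is proved by integrating the distribution functions of the buyer's payoffs.

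Several ingredients are standard. The equilibrium is that of \citet{MW}, and starting from the runner-up's indifference is the method of \citet{DKS}. Inequality \eqref{eq:sign} below is the usual device for preserving single crossing \citep{Karlin,Athey}, and AHW apply it to likelihood ratios. The tangent line inequality is used as in the textbook proof of Arrow's theorem on deductibles \citep[Chapter~1]{Bowers}. Among later papers, \citet{Orrillo} gives a short derivative-free proof of the second price ranking for risk neutral buyers with independent private values and strict MLR. For such buyers our proof of Proposition~\ref{prop:mlr} is essentially the same. \citet{FHC} study the insurance that steeper securities provide, and \citet{PW} characterize single crossing of securities through comparative risk aversion. We know of no proof of necessity under FOSD other than that of AHW.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:risk} treats MLR, Section~\ref{sec:dep} treats FOSD, and Section~\ref{sec:eng} comments on the English auction. Section~\ref{sec:conc} sums up, and the appendices contain the main proofs.

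\section{Model, Notation, and Assumptions}\label{sec:model}

The model is that of AHW. The words ``increasing'' and ``decreasing'' are meant strictly.

There are $N\ge2$ buyers. Buyer $n$ observes a signal $Y_n$ but not his value $X_n$, which lies in a compact interval $J=[\underline x,\overline x]$. The signals take values in an interval and have a positive joint density. The winner invests $I\in\R$, and his value then becomes public. The seller is risk neutral. The buyers share a concave increasing utility $u:\R\to\R$ with $u(0)=0$.

\begin{assumption}\label{as:sym}
The law of $(X_n,Y_n,\mathbf Y_{-n})$ does not depend on $n$ and is unchanged by permutations of the other buyers' signals $\mathbf Y_{-n}$.
\end{assumption}

Let $Z_1=\max_{n\ge2}Y_n$. For a function $r$ on $J$, write
\[
\E_{y,z}[r]=\E[r(X_1)\mid Y_1=y,\ Z_1=z],\qquad \int r=\int_J r(x)\,dx .
\]

\begin{definition}[FOSD]
FOSD holds if $\E_{y,z}[r]$ is nondecreasing in $y$ and $z$ for every nondecreasing $r$.
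\end{definition}

\begin{definition}[MLR]
MLR holds if, given $Y_1=y$ and $Z_1=z$, the value $X_1$ has an everywhere positive density $f_{y,z}$ on $J$, and $f_{y,z}/f_{y',z'}$ is nondecreasing whenever $y\ge y'$ and $z\ge z'$.
\end{definition}

The first definition is equivalent to the usual one by distribution functions, and MLR implies FOSD \citep[Chapter~1]{SS}. Under FOSD the conditional laws need not have densities or full support.

A family $\Phi$ consists of securities $\phi(\cdot,b)$ indexed by bids $b\in[\underline b,\overline b]$. In the second price auction the highest bidder wins and pays $\phi(x,b)$, where $x$ is his value and $b$ is the second highest bid. We compare $\Phi$ with a family $\Psi$ of securities $\psi(\cdot,c)$, $c\in[\underline b,\overline b]$. All assumptions apply to both families.

\begin{assumption}\label{as:sec}
Each $\phi(\cdot,b)$ is continuous and nondecreasing. The winner's share $x-\phi(x,b)$ is a nondecreasing, nonconstant function of $x$.
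\end{assumption}

Denote the winner's net payoff under $\Phi$, and the gap between two securities, by
\[
a_b(x)=x-I-\phi(x,b),\qquad g_{b,c}(x)=\phi(x,b)-\psi(x,c).
\]
His net payoff under $\Psi$ is then $a_b+g_{b,c}$.

\begin{assumption}\label{as:ord}
For all $y$ and $z$:
\begin{enumerate}[(i)]
\item the map $b\mapsto\E_{y,z}[u(a_b)]$ is continuous and decreasing, and has a zero in $[\underline b,\overline b]$;
\item the map $b\mapsto\E_{y,z}[\phi(\cdot,b)]$ is continuous and increasing.
\end{enumerate}
\end{assumption}

\section{Risk Aversion}\label{sec:risk}

Let $s(y,z;\Phi)$ be the zero in Assumption~\ref{as:ord}(i), that is, the break-even bid. Like AHW, we exclude ties.

\begin{assumption}\label{as:ties}
The bid $s(y,z;\Phi)$ is increasing in $y$.
\end{assumption}

Assumption~\ref{as:sec} is maintained throughout. An \emph{instance} is a choice of $N$, $u$, $I$, and a law of values and signals for which Assumptions~\ref{as:sym}, \ref{as:ord}, and \ref{as:ties} hold.

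\begin{lemma}\label{lem:eq}
Under FOSD, the strategy $y\mapsto s(y,y;\Phi)$ is increasing and forms a symmetric equilibrium.
\end{lemma}

\begin{proof}
As $u(a_b)$ is nondecreasing, FOSD makes $s$ nondecreasing in $z$. With Assumption~\ref{as:ties}, the strategy is increasing. If his rivals use it, buyer~1 with signal $y$ pays the bid $s(z,z)$ on winning against $Z_1=z$. The expected utility of this win has the sign of $s(y,z)-s(z,z)$, which is the sign of $y-z$. The bid $s(y,y)$ secures every profitable win and avoids every unprofitable one.
\end{proof}

Let $R(\Phi)$ be the expected revenue in this equilibrium. The highest signal wins under either family, so by symmetry $R(\Phi)-R(\Psi)=\E[\Delta(Y_1,Z_1)\mid Y_1>Z_1]$, where
\begin{equation}\label{eq:delta}
\Delta(y,z)=\E_{y,z}[g_{b,c}]\quad\text{at}\quad b=s(z,z;\Phi),\ \ c=s(z,z;\Psi).
\end{equation}
It is therefore enough to determine the sign of $\Delta(y,z)$ for $y>z$.

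\begin{definition}[Steepness]
A function $g$ on $J$ is \emph{quasi-monotone} if there are no $p<q$ with $g(p)>0>g(q)$. The family $\Phi$ is \emph{steeper} than $\Psi$ if every $g_{b,c}$ is quasi-monotone.
\end{definition}

\begin{proposition}[AHW, Proposition 1]\label{prop:mlr}
If $\Phi$ is steeper than $\Psi$, then in every MLR instance $\Delta(y,z)\ge0$ for all $y>z$. Hence $R(\Phi)\ge R(\Psi)$.
\end{proposition}

Appendix~\ref{app:mlr} contains the proof.

\section{Positive Dependence}\label{sec:dep}

We now turn to the characterization under FOSD.

\begin{definition}[Strong steepness]
The family $\Phi$ is \emph{strongly steeper} than $\Psi$ if every $g_{b,c}$ that takes both a positive and a negative value is nondecreasing.
\end{definition}

In a converse the distribution varies, so the ordering of bids has to be a property of the family itself. Call $\Phi$ \emph{ordered} if Assumption~\ref{as:ord}(ii) holds for every smooth positive density $f$ on $J$, meaning that $\int\phi(\cdot,b)f$ is continuous and increasing in $b$. AHW use this reading tacitly: their Appendix~C applies Assumption~\ref{as:ord}(ii) to a positive density chosen only to price two securities equally. A family is ordered if $\phi(x,b)$ is continuous and nondecreasing in $b$ and distinct bids give distinct securities. This covers cash, debt, equity, and call options.

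\begin{proposition}[AHW, Proposition 3, without smoothness]\label{prop:fosd}
\leavevmode
\begin{enumerate}[(i)]
\item If $\Phi$ is strongly steeper than $\Psi$, then in every FOSD instance $\Delta(y,z)\ge0$ for all $y>z$. Hence $R(\Phi)\ge R(\Psi)$.
\item If $\Phi$ and $\Psi$ are ordered and $\Phi$ is not strongly steeper than $\Psi$, then for every $N\ge2$ there is an FOSD instance, with risk neutral buyers and independent private values, in which $\Delta(y,z)<0$ for all $y>z$. Hence $R(\Phi)<R(\Psi)$.
\end{enumerate}
\end{proposition}

The construction for part (ii) also supplies a converse to Proposition~\ref{prop:mlr}.

\begin{corollary}\label{cor}
Let $\Phi$ and $\Psi$ be ordered. Then $R(\Phi)\ge R(\Psi)$ in every FOSD instance if and only if $\Phi$ is strongly steeper than $\Psi$. The same inequality holds in every MLR instance if and only if $\Phi$ is steeper than $\Psi$.
\end{corollary}

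Appendix~\ref{app:fosd} proves both results. The idea behind necessity is as follows. Give a risk neutral buyer with signal $y$ the value density $f+yh$. A runner-up with signal $z$ breaks even under both families, so the gap $g$ between his two securities satisfies $\int g\,(f+zh)=0$. Thus $\Delta(y,z)=(y-z)\int gh$. This is negative if $h$ moves mass up to values at which $g$ is smaller.

Two examples, which the proofs do not use, explain the form of the hypotheses. The first shows that the converse fails if bids are merely ordered in some instances.

\begin{example}
Let $J=[0,1]$ and $\phi(x,b)=\psi(x,b)=\frac14+b(x-\frac14)$ for $b\in[0,\frac12]$. Assumption~\ref{as:ord} holds for risk neutral buyers when $I=\frac15$ and all conditional means of $X_1$ lie in $[\frac12,\frac35]$. The two families always earn the same revenue. Yet for $b<c$ the gap $(b-c)(x-\frac14)$ takes both signs and decreases.
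\end{example}

AHW remark that uniform tie breaking can replace Assumption~\ref{as:ties}. The inequality $\Delta\ge0$ does survive without that assumption (footnote~\ref{fn:ties}). But $\Delta$ then need not measure the revenue difference, since the worth of a security depends on which tied buyer wins. For this reason we make sure that the instance in part (ii) has no ties.

\begin{example}
In Example~1 of AHW, values are independent and private, and signals are uniform on $[0,1]$. The value density is $1+y(6x-1)$ on $[0,\frac13]$ and $1$ on $(\frac13,1]$, with mean $\frac12+\frac y{54}$. Take risk neutral buyers, $I=\frac15$, and bids in $[0,\frac12]$. With debt, $\min(x,b)$, every buyer bids $1-\sqrt{2/5}>\frac13$, so uniform tie breaking yields revenue $\frac3{10}+\frac1{108}$. Cash yields $\frac3{10}+\frac{N-1}{54(N+1)}$. This is larger for $N\ge4$, although debt is strongly steeper than cash.
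\end{example}

\section{The English Auction}\label{sec:eng}

For the English auction, state FOSD, MLR, and Assumptions~\ref{as:ord} and \ref{as:ties} conditionally on the whole signal vector. As AHW do, we take as given the equilibrium constructed along the lines of \citet{MW}. When $y_1>y_2>\dots>y_N$, buyer~1 wins and pays the bid that breaks even at the signal vector $(y_2,y_2,y_3,\dots,y_N)$. With $y_3,\dots,y_N$ held fixed in the conditioning, the difference in payments is again \eqref{eq:delta}, and the sufficiency proofs apply unchanged. The instances built for necessity have independent private values, so the two auctions have the same outcome there.

\section{Conclusions}\label{sec:conc}

The revenue rankings of AHW follow by treating marginal utility as one more monotone weight. Their converse follows because expected payments are affine in the signal along a segment of densities. This second observation removes the smoothness hypothesis and gives the converse under MLR as well.

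\appendix

\section{Proof of Proposition \ref{prop:mlr}}\label{app:mlr}

We use two pointwise inequalities. Let $u'$ be the right derivative of $u$, which is finite, positive, and nonincreasing. By Assumption~\ref{as:sec}, the function $m_b=u'(a_b)$ is positive and nonincreasing on $J$. Concavity gives, for any $g$,
\begin{equation}\label{eq:tangent}
u(a_b+g)-u(a_b)\le m_b\,g .
\end{equation}
Next, let $g$ be quasi-monotone and put $x_0=\inf\{x:g(x)>0\}$, or $x_0=\overline x$ if this set is empty. Then $g\le0$ to the left of $x_0$ and $g\ge0$ to the right, so
\begin{equation}\label{eq:sign}
m\,g\le m(x_0)\,g\qquad\text{for every nonincreasing } m .
\end{equation}

Fix $y>z$, take $b$ and $c$ as in \eqref{eq:delta}, and let $g=g_{b,c}$. By MLR, $\ell=f_{z,z}/f_{y,z}$ is positive and nonincreasing, and hence so is $\ell m_b$. Both bids break even at $(z,z)$. Therefore, by \eqref{eq:tangent} and \eqref{eq:sign},
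\[
0=\E_{z,z}[u(a_b+g)-u(a_b)]\le\E_{z,z}[m_b\,g]=\E_{y,z}[\ell\,m_b\,g]\le\ell(x_0)\,m_b(x_0)\,\Delta(y,z).
\]
So $\Delta(y,z)\ge0$. \eop

\section{Proof of Proposition \ref{prop:fosd} and Corollary \ref{cor}}\label{app:fosd}

\noindent\textbf{Proof of part (i):}

Suppose that $\Delta(y,z)<0$ for some $y>z$, and let $c=s(z,z;\Psi)$. By Assumption~\ref{as:ties}, $s(z,z;\Phi)<\overline b$.\footnote{\label{fn:ties}This is the only use of Assumption~\ref{as:ties} in proving $\Delta\ge0$, and it can be avoided. If $b=s(z,z;\Phi)=\overline b$ and $g=g_{b,c}$, then $\E_{y,z}[u(a_b)]\le0\le\E_{y,z}[u(a_b+g)]$ by Assumption~\ref{as:ord}(i) and FOSD. Strong steepness makes $g$ quasi-monotone, so \eqref{eq:tangent} and \eqref{eq:sign} give $0\le m_b(x_0)\Delta(y,z)$.}
By continuity we can choose $b$ slightly above $s(z,z;\Phi)$ so that $g=g_{b,c}$ still has $\E_{y,z}[g]<0$. Now $\E_{z,z}[u(a_b)]<0=\E_{z,z}[u(a_b+g)]$, so $\E_{z,z}[m_b\,g]>0$ by \eqref{eq:tangent}. Thus $g$ takes both signs, and by strong steepness it is nondecreasing. Inequality \eqref{eq:sign} and FOSD give
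\[
0<\E_{z,z}[m_b\,g]\le m_b(x_0)\,\E_{z,z}[g]\le m_b(x_0)\,\E_{y,z}[g]<0,
\]
a contradiction. \eop

\bigskip
\noindent\textbf{Proof of part (ii):}

Since strong steepness fails, some gap $g_{b,c}$ is positive at a point $v$, is negative at a point $w$, and has $g_{b,c}(p)>g_{b,c}(q)$ for some $p<q$. Let $k_t$ be the density on $J$ proportional to $e^{-M(x-t)^2}$, and let $h=k_q-k_p$. The gap is continuous and $k_t$ concentrates at $t$ as $M\to\infty$, so we can fix $M>0$ with
\begin{equation}\label{eq:three}
\int g_{b,c}\,k_v>0>\int g_{b,c}\,k_w,\qquad \int g_{b,c}\,h<0 .
\end{equation}
These integrals are continuous in $(b,c)$ because the families are ordered. Hence \eqref{eq:three} holds throughout a rectangle of bids $Q=[b_-,b_+]\times[c_-,c_+]$ with nonempty interior. Let $(b_0,c_0)$ be its center.

\medskip
\noindent\emph{The instance.}
By \eqref{eq:three}, some convex combination $f$ of $k_v$ and $k_w$ has $\int g_{b_0,c_0}f=0$. Take risk neutral buyers, and choose $I$ so that $\int a_{b_0}f=0$. Then $b_0$ and $c_0$ both break even under $f$. Put $f_y=f+yh$. Since the families are ordered, at $y=0$ we have
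\begin{equation}\label{eq:bracket}
\min_J f_y>0,\qquad \int a_{b_-}f_y>0>\int a_{b_+}f_y,
\end{equation}
and likewise for $\Psi$ at $c_-$ and $c_+$. These strict inequalities persist for $y$ in some interval $[0,\varepsilon]$ with $\varepsilon>0$. Let the pairs $(X_n,Y_n)$ be independent, with $Y_n$ uniform on $[0,\varepsilon]$ and $X_n$ having density $f_y$ given $Y_n=y$.

\medskip
\noindent\emph{The assumptions.}
Assumption~\ref{as:sym} is clear. Each $f_y$ is a smooth positive density and the families are ordered, so \eqref{eq:bracket} gives Assumption~\ref{as:ord} and places the pair of break-even bids of every signal in $Q$.

The ratio $k_q/k_p$ is a positive multiple of $e^{2M(q-p)x}$, and $\int h=0$. Hence $h$ is negative to the left of some point $x_1$ and positive to its right. For nondecreasing $r$,
\[
\int r\,h=\int\big(r-r(x_1)\big)\,h\ge0,
\]
which is FOSD. The inequality is strict if $r$ is also continuous and nonconstant, as the winner's net payoff is under either family. His expected payoff at any bid therefore increases with his signal, which gives Assumption~\ref{as:ties}.\footnote{Outside their numbered assumptions, AHW also suppose that a buyer would gain from receiving the resource for free. This is not among the conditions in their Proposition~3(ii). It holds here whenever securities are nonnegative. Indeed $\int(x-I)f_y\ge\int(x-I)f=\int\phi(\cdot,b_0)f>0$, because $\phi(\cdot,b_0)$ exceeds $\psi(\cdot,c_0)$ somewhere.}

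\medskip
\noindent\emph{The revenue.}
Let $y>z$, and let $(b,c)\in Q$ be the bids of signal $z$. Both break even under $f_z$, so $\int g_{b,c}f_z=0$. By \eqref{eq:three},
\[
\Delta(y,z)=\int g_{b,c}\,(f_y-f_z)=(y-z)\int g_{b,c}\,h<0 .
\]
This proves part (ii). \eop

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor}:}

Only the necessity of steepness remains. If steepness fails, some gap has $g_{b,c}(p)>0>g_{b,c}(q)$ with $p<q$. Run the construction above with $v=p$ and $w=q$, so that $f=(1-\lambda)k_p+\lambda k_q$ for some $\lambda$. In terms of the increasing function $L=k_q/k_p-1$,
\[
\frac{f_y}{f_z}=\frac{1+(\lambda+y)L}{1+(\lambda+z)L}.
\]
The denominator is positive, and for $y>z$ the ratio increases with $L$. The instance thus satisfies MLR. \eop

\end{document}
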